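\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\Ge}{\mathfrak{g}}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\br}[1]{\langle #1\rangle}

\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\title[Endpoint estimates for flag kernels]
{Sharp endpoint estimates for flag kernels\\ on homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20 (primary), 42B25, 43A80 (secondary).}

\begin{document}

\begin{abstract}
We show that convolution with a $d$-step flag kernel on an arbitrary homogeneous group is of weak type $L\log^{d-1}L$, and that its $L^p$ norm is $O((p-1)^{-d})$ as $p\to1$ and $O(p^d)$ as $p\to\infty$. On no group can these exponents be lowered. The same bounds hold for the maximal partial sums of the dyadic expansion of the kernel, and smoothness may be relaxed to a logarithmic Dini condition in $L^2$. The proof rests on a measure-preserving change of variables which equips the group with commuting dyadic filtrations.
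\end{abstract}

\maketitle

\section{Introduction}

Flag kernels are multi-parameter singular kernels whose singularities are arranged along a chain of subspaces. They go back to M\"uller-Ricci-Stein \cite{mrs} and Nagel-Ricci-Stein \cite{nrs}. Their boundedness on $L^p$, $1<p<\infty$, on a general homogeneous group was established by G{\l}owacki \cite{glowacki} for the natural gradation, and independently by Nagel-Ricci-Stein-Wainger \cite{nrsw}. Since then Wu \cite{wu} has obtained weighted $L^p$ inequalities, while Han-Lu-Sawyer \cite{hls} and Chen-Cowling-Lee-Li-Ottazzi \cite{ccllo} have developed flag Hardy spaces on the Heisenberg group. In Euclidean space, Foster-Li-Martikainen \cite{flm} have recently proved $T1$ theorems for flags with two and, in the cancellative case, three steps.

Less is known about integrable functions at the endpoint $p=1$. For \emph{product} singular integrals with \emph{two} factors, a weak type $L\log L$ inequality is due to R.~Fefferman \cite{fefferman} in a local form, and to Cowling-Lee-Li-Pipher \cite{cllp} globally and on products of two stratified groups. Bakas-Parissis \cite{bp} have found the sharp local endpoint, with a different exponent, for multi-parameter Marcinkiewicz multipliers on $\R^n$. All these results concern direct products. We know of no such estimate for flag kernels even on the Heisenberg group.

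In this paper we determine the endpoint for every homogeneous group and any number $d$ of steps. If $T$ is the convolution with a flag kernel, then
\[
|\{|Tf|>\lambda\}|\le C\int\frac{|f|}{\lambda}\log^{d-1}\Big(e+\frac{|f|}{\lambda}\Big),
\qquad
\|Tf\|_p\le C\Big(\frac{p^2}{p-1}\Big)^d\|f\|_p,
\]
and both exponents are best possible on each group. The main result, Theorem~\ref{main}, says more. The bounds hold for the supremum of the rectangular partial sums of the dyadic expansion of $T$, and these sums converge almost everywhere for $f\in L\log^{d-1}L$. The flag may be any chain of homogeneous ideals, so that product kernels with any number of factors are covered too. The dyadic pieces need not be smooth or even bounded, as a logarithmic Dini condition in $L^2$ is enough. Here $L^2$ cannot be replaced by any $L^q$ with $q<2$. We do not consider weights or operators other than convolutions.

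The basic device is to expand a point into dyadic digits and then multiply the digits in the group instead of adding them. The resulting map preserves measure and respects the boxes of the flag at all scales simultaneously, so it carries the Euclidean flag martingale differences (cf.\ \cite{flm}) over to the group. The construction is a relative of the self-similar tilings of Strichartz \cite{strichartz}, which have been used for multi-parameter analysis on groups of step two in \cite{ccllo} and, together with measure-preserving shears, by Li-Liang-Wick-Wu-Wu \cite{llwww}. We then sort the martingale differences by the density of their supports, and this takes the place of Journ\'e's covering lemma.

Several further ingredients are borrowed. Summation over shifts of scale comes from Duoandikoetxea-Rubio de Francia \cite{duoandi} and is also the framework of \cite{glowacki}. For one parameter, convolutions are compared with martingales in Jones-Seeger-Wright \cite{jsw}. The splitting of a function along the level sets of its square function is that of Chang-Fefferman \cite{cf}, and its use at the endpoint follows \cite{fefferman} and \cite{cllp}.

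\section{Preliminaries}

Let $\Ge$ be a nilpotent Lie algebra of dimension $N$ with a diagonalizable group of automorphic dilations $\delta_t$ whose exponents are at least $1$. The Campbell-Hausdorff formula makes $\Ge$ a group, in which $x^{-1}=-x$ and Lebesgue measure is invariant. A \emph{flag} with $d$ steps is a chain of dilation-invariant ideals
\[
\Ge=\Ge^{(1)}\supsetneq\Ge^{(2)}\supsetneq\dots\supsetneq\Ge^{(d+1)}=\{0\}.
\]
A nonzero invariant ideal meets the centre in a nonzero invariant subspace. Applying this to successive quotients, we find a basis $X_1,\dots,X_N$ such that each $\Ge^{(k)}$ is spanned by a final segment of it, and
\[
\delta_tX_\nu=t^{p_\nu}X_\nu,\qquad [\Ge,X_\nu]\subset\operatorname{span}\{X_\mu:\mu>\nu\}.
\]
Fix any such basis. Let $\Ge_k$ be the span of the $X_\nu\in\Ge^{(k)}\setminus\Ge^{(k+1)}$, let $Q_k$ be the sum of the corresponding $p_\nu$, and let $Q=\sum_kQ_k$. The setting of \cite{glowacki} is the one where the $\Ge_k$ are the eigenspaces of the dilations in increasing order.

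We write $x^\nu$ for the coordinates of $x$ and $x_k\in\Ge_k$ for its components. Then
\begin{equation}\label{law}
(xy)^\nu=x^\nu+y^\nu+r_\nu(x,y),
\end{equation}
where the polynomial $r_\nu$ involves only coordinates of index less than $\nu$. Let $\|x\|$ be the Euclidean norm, and let
\[
|x|=\max_\nu|x^\nu|^{1/p_\nu},\qquad |x|_k=\max_{n\le k}|x_n|.
\]
By Hebisch-Sikora \cite{hs}, the homogeneous norm $|\cdot|_k$ on $\Ge/\Ge^{(k+1)}$ is equivalent to a subadditive one. Hence, with $C_0\ge1$ independent of the number of factors,
\begin{equation}\label{triangle}
|z^{(1)}\cdots z^{(m)}|_k\le C_0\big(|z^{(1)}|_k+\dots+|z^{(m)}|_k\big).
\end{equation}

For $I=(i_1,\dots,i_d)\in\Z^d$ put $|I|=\max_k|i_k|$, $\br{I}=1+|I|$, and
\[
\delta_Ix=(\delta_{2^{i_1}}x_1,\dots,\delta_{2^{i_d}}x_d),\qquad
m_I=2^{\sum_kQ_ki_k},\qquad
\psi_I=m_I^{-1}\,\psi\circ\delta_I^{-1}.
\]
The scales of the flag form the cone $\Gamma=\{I\in\Z^d:i_1\le\dots\le i_d\}$. For $I\in\Gamma$ the set
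\[
R_I(\rho)=\delta_I\{|x|\le\rho\}=\{x:|x|_k\le\rho2^{i_k},\ 1\le k\le d\}
\]
is symmetric, has measure $2^N\rho^Qm_I$, and satisfies
\begin{equation}\label{boxes}
R_I(\rho)R_I(\rho')\subset R_I\big(C_0(\rho+\rho')\big).
\end{equation}
Moreover, if $y\in R_I(\rho)$, $|z|\le\rho2^j$, and $j\le i_n$, then
\begin{equation}\label{perturb}
\big\|\delta_{2^{-i_n}}\big((yz)_n-y_n\big)\big\|\le C_\rho2^{j-i_n}.
\end{equation}
Indeed, $(yz)_n-y_n$ is a polynomial in the first $n$ components of $y$ and $z$ which commutes with the dilations and vanishes for $z=0$. After dilating by $2^{-i_n}$, these components of $y$ are $O(1)$ and those of $z$ are $O(2^{j-i_n})$.

Let $\omega$ be a nondecreasing function on $(0,1]$ such that $\omega(t)\ge t$ and
\begin{equation}\label{dini}
\int_0^1\omega(t)\log^{5d/2}(e/t)\,\frac{dt}{t}<\infty.
\end{equation}
A family $\{\phi^I\}_{I\in\Gamma}$ of functions supported in $\{|x|\le1\}$ will be called \emph{admissible} if
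\begin{equation}\label{regular}
\|\phi^I\|_2\le1,\qquad\|\phi^I(\cdot+z)-\phi^I\|_2\le\omega(\|z\|),\quad0<\|z\|\le1,
\end{equation}
and, almost everywhere,
\begin{equation}\label{cancel}
\int_{\Ge_k}\phi^I(x)\,dx_k=0,\qquad1\le k\le d.
\end{equation}
Given such a family, let $K_I=(\phi^I)_I$ and
\[
T_If(x)=f\star\widetilde{K}_I(x)=\int_\Ge K_I(x^{-1}z)f(z)\,dz,
\]
with $T_I=0$ for $I\notin\Gamma$. The adjoints $T_I^*$ come from the admissible family $\overline{\phi^I(-x)}$. We shall study
\[
T_\natural f=\sup_\Pi\Big|\sum_{I\in\Pi}T_If\Big|,
\]
where $\Pi$, here and below, runs over the products of $d$ finite intervals of integers. Constants $C,c>0$ depend only on the structure fixed above and on $\omega$, unless indicated otherwise.

A flag kernel in the sense of \cite{nrs}, \cite{glowacki}, \cite{nrsw} is a distribution $K$ which is smooth for $x_1\ne0$, obeys there
\[
|\partial^\alpha K(x)|\le C_\alpha\prod_{k=1}^d|x|_k^{-Q_k-|\alpha_k|},
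\]
$|\alpha_k|$ being the homogeneous order in $x_k$, and satisfies recursive cancellation conditions (Definition 2.3 of \cite{nrsw}). We need only the following description of these kernels. Call a distribution \emph{elementary} for a flag if it equals $\sum_{I\in\Gamma}K_I$, where the $\phi^I$ are supported in $\{|x|\le1\}$, are bounded in every $C^m$ norm, and satisfy \eqref{cancel}. Up to a constant factor such a family is admissible, with $\omega(t)=t$.

\begin{proposition}[Sections 1.2 and 6 of \cite{nrsw}]\label{expansion}
Let $p_1\le\dots\le p_N$. Every series of the above kind converges in the sense of distributions to a flag kernel. Conversely, every flag kernel is a finite sum of distributions, each elementary for the given flag or for a flag obtained by omitting some of the ideals $\Ge^{(2)},\dots,\Ge^{(d)}$.
\end{proposition}

\section{Dyadic coordinates}

Let $\ell_{\nu,j}=2^{\lfloor p_\nu j\rfloor}$ for $j\in\Z$. Cut the $\nu$-th axis at the points of $\ell_{\nu,j}\Z$. Attach each nonzero cut point to the adjacent interval farther from the origin, and $0$ to the interval on its right. These are the intervals of \emph{generation} $j$, and the partitions are nested. A \emph{cube} of generation $j$ is a product of such intervals. An \emph{$I$-box} is a product of cubes in $\Ge_1,\dots,\Ge_d$ of generations $i_1,\dots,i_d$. Its measure lies between $2^{-N}m_I$ and $m_I$.

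\begin{proposition}\label{psi}
There is a measure-preserving Borel bijection $\Psi$ of $\Ge$ such that
\[
y(u,v)=\Psi(u)^{-1}\Psi(v)
\]
has the following properties.

{\rm a)} The difference $y(u,v)^\nu-(v^\nu-u^\nu)$ depends only on the coordinates of $u$ and $v$ of index less than $\nu$, and vanishes when these agree.

{\rm b)} If for each $n\le k$ the components $u_n,v_n$ lie in a common cube of generation $j$, then $|y(u,v)|_k\le C2^j$.
\end{proposition}

\begin{proof}
Let $\pi_ju$ be obtained by rounding each $u^\nu$ towards zero to a multiple of $\ell_{\nu,j}$. The digits $u^{[j]}=\pi_ju-\pi_{j+1}u$ satisfy $|u^{[j]}|\le2^{j+1}$ and vanish for large $j$. Consider the finite group product
\[
\Psi_j(u)=\cdots u^{[j+2]}u^{[j+1]}u^{[j]}.
\]
By \eqref{triangle}, $|\Psi_j(u)^{-1}\Psi_{j'}(u)|\le C_02^{j+1}$ for $j'<j$. Thus $\Psi(u)=\lim_{j\to-\infty}\Psi_j(u)$ exists, and
\[
|\Psi_j(u)^{-1}\Psi(u)|\le C_02^{j+1}.
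\]
Under the hypothesis of b), the first $k$ components of $\Psi_j(u)$ and $\Psi_j(v)$ coincide, so b) follows from \eqref{triangle}.

The $\nu$-th coordinate of a digit depends only on $u^\nu$. By \eqref{law}, $\Psi_j(u)^\nu-(\pi_ju)^\nu$ is therefore a Borel function of $u^1,\dots,u^{\nu-1}$, and so is its limit $\Psi(u)^\nu-u^\nu$. A map of this triangular form is a bijection and, by Fubini's theorem, preserves measure. Property a) follows from \eqref{law} and $r_\nu(-x,x)=0$.
\end{proof}

Note that $y(u,w)=y(u,v)y(v,w)$ and that $y(u,v)$ preserves measure as a function of either variable. By b),
\begin{equation}\label{samebox}
y(u,v)\in R_I(C)\quad\text{if $I\in\Gamma$ and $u,v$ lie in one $I$-box.}
\end{equation}
Points that are close in the group need not come from a common cube. The next lemma shows that the exceptions are rare.

\begin{lemma}\label{boundary}
Let $1\le k\le d$, let $i$ and $h\ge1$ be integers, and let $j=i+Nh$. There is a set $B\subset\Ge_k$, filling at most a fraction $C2^{-h}$ of each cube of generation $j$, with the following property. If $u,v$ differ only in the $k$-th component, $u_k\notin B$, and $|y(u,v)|_k\le4C_02^i$, then $u_k,v_k$ lie in a common cube of generation $j$.
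\end{lemma}

\begin{proof}
Let the coordinates of $\Ge_k$ have indices $a+s$, $1\le s\le\dim\Ge_k$, and put $j_s=i+sh\le j$. With a constant $C_1$ to be chosen, let $B$ consist of those $u_k$ for which, for some $\nu=a+s$,
\[
\operatorname{dist}(u^\nu,\ell_{\nu,j_s}\Z)\le(C_12^{j_{s-1}})^{p_\nu}.
\]
This condition holds on at most a fraction $4C_1^{p_\nu}2^{-h}$ of any interval of generation $j_s$, so $B$ has the required size.

Let $u,v$ be as in the statement. We show by induction on $s$ that $u^\mu,v^\mu$ share an interval of generation $j_s$ for all $\mu\le a+s$. For $s=0$ they are equal. Assume the claim for $s-1$, put $\nu=a+s$, and let $w=(v^1,\dots,v^{\nu-1},u^\nu,\dots,u^N)$. By Proposition~\ref{psi}.b, $|y(w,u)|_k\le C2^{j_{s-1}}$. Hence
\[
|y(w,v)|_k\le C_0(C+4C_0)2^{j_{s-1}}=:C_12^{j_{s-1}}.
\]
By Proposition~\ref{psi}.a, $y(w,v)^\nu=v^\nu-u^\nu$, so $|v^\nu-u^\nu|\le(C_12^{j_{s-1}})^{p_\nu}$. As $u_k\notin B$, the segment joining $u^\nu$ to $v^\nu$ misses $\ell_{\nu,j_s}\Z$, and the induction is complete.
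\end{proof}

The map $f\to f\circ\Psi$ preserves distribution functions. From here until the end of the proof of Theorem~\ref{main} we conjugate the $T_I$ by this map without changing notation, so that
\[
T_Ig(u)=\int_\Ge K_I(y(u,v))g(v)\,dv.
\]

\section{Littlewood-Paley theory}

Let $e^k_j$ denote averaging in the variable $u_k$ over the cubes of generation $j$. These are commuting orthogonal projections on $L^2(\Ge)$. Put
\[
E_I=e^1_{i_1}\cdots e^d_{i_d},\qquad E^k_j=e^k_je^{k+1}_j\cdots e^d_j,\qquad\Delta^k_j=E^k_{j-1}-E^k_j,
\]
and
\[
D_J=\Delta^1_{j_1}\cdots\Delta^d_{j_d},\qquad J\in\Z^d.
\]
For each $k$ the $\Delta^k_j$ are mutually orthogonal projections adding up to the identity, and hence so are the $D_J$. If $j_{k+1}<j_k$, then $\Delta^k_{j_k}=\Delta^k_{j_k}E^{k+1}_{j_{k+1}}$, so $D_J=0$ for $J\notin\Gamma$. For $J\in\Gamma$ and $\mathbf1=(1,\dots,1)$, the definitions give:

\smallskip
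(D1) $D_J$ commutes with multiplication by the indicator of any union of $J$-boxes;

(D2) $D_Jf$ is constant on $(J-\mathbf1)$-boxes, and $E^k_{j_k}D_J=0$ for every $k$.
\smallskip

Let
\[
Gf=\Big(\sum_J|D_Jf|^2\Big)^{1/2},\qquad Mf=\sup_{I\in\Z^d}E_I|f|,\qquad\Phi(t)=t\log^{d-1}(e+t).
\]
By Doob's inequality, $\|Mf\|_p\le2^d\|f\|_p$ for $p\ge2$. The sum $\sum_{J\in\Pi}D_J$ has the form $\prod_k(E^k_{a_k}-E^k_{b_k})$, which expands into $2^d$ terms $\pm E_I$. Thus
\begin{equation}\label{doob}
\sup_\Pi\Big|\sum_{J\in\Pi}D_Jf\Big|\le2^dMf.
\end{equation}
The following is a standard iteration (cf.\ Fava \cite{fava}).

\begin{proposition}\label{paley}
For $f\in L^2(\Ge)$, $\lambda>0$, and $1<p\le3/2$,
\[
|\{Gf>\lambda\}|+|\{Mf>\lambda\}|\le C\int\Phi(|f|/\lambda),\qquad\|Gf\|_p\le C(p-1)^{-d}\|f\|_p.
\]
\end{proposition}

\begin{proof}
For $g$ with values in a Hilbert space $X$, let $W_kg=(\Delta^k_jg)_j$, with values in $\ell^2(X)$. Then $Gf=|W_d\cdots W_1f|$. Each $W_k$ is an $L^2$ isometry. It is of weak type $(1,1)$ by the Calder\'on-Zygmund decomposition in $\Ge^{(k)}$, because the $\Delta^k_j$ map a function of mean zero supported in a cube to functions supported in that cube. Splitting $g$ at height $\lambda$, we get
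\begin{equation}\label{onestep}
|\{|W_kg|>\lambda\}|\le C\int\min\big(|g|/\lambda,|g|^2/\lambda^2\big).
\end{equation}
Integration against $p\lambda^{p-1}d\lambda$ gives $\|W_kg\|_p\le C(p-1)^{-1}\|g\|_p$, and the $L^p$ bound follows.

Let $\Theta_r(t)=t^{3/2}$ for $t\le1$ and $\Theta_r(t)=t\log^r(et)$ for $t\ge1$. Splitting the integral at $t$ and at $1$ shows that
\[
\int_0^\infty\Theta_r'(\lambda)\min(t/\lambda,t^2/\lambda^2)\,d\lambda\le C_r\Theta_{r+1}(t).
\]
So \eqref{onestep} implies $\int\Theta_r(|W_kg|)\le C_r\int\Theta_{r+1}(|g|)$. It also implies $|\{|W_dg|>1\}|\le C\int\Theta_0(|g|)$. Therefore $|\{Gf>1\}|\le C\int\Theta_{d-1}(|f|)\le C\int\Phi(|f|)$. The same argument applies to $M$, which is dominated by the composition of the $d$ operators $g\to\sup_je^k_j|g|$, each satisfying \eqref{onestep}.
\end{proof}

We say that $a\in L^2(\Ge)$ is \emph{carried} by a set $\Omega$ of finite measure if every $D_La$ vanishes outside the union of the $L$-boxes contained in $\Omega$.

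\begin{lemma}\label{atoms}
Let $f\in L^2(\Ge)$, $\lambda>0$, and $\Omega_j=\{Gf>2^j\lambda\}$. Then $f=g+\sum_{j\ge0}a_j$ in $L^2$, where $a_j$ is carried by a set of measure at most $C|\Omega_j|$, and
\[
\|g\|_2^2\le2\int_{\{Gf\le\lambda\}}(Gf)^2,\qquad\|a_j\|_2\le C2^j\lambda|\Omega_j|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\kappa=2^{-N-Q-1}$. The \emph{class} of an $L$-box $P$ is the largest $j\ge0$ with $|P\cap\Omega_j|>\kappa|P|$, or $-1$ if there is none. It is finite since $|\Omega_j|\to0$. Let $a_j$ be the sum of the functions $\chi_PD_Lf$ over all $L\in\Gamma$ and all $L$-boxes $P$ of class $j$, and let $g=a_{-1}$. By (D1) these functions are mutually orthogonal, and for $j\ge0$ the sum $a_j$ is carried by $\Omega_j'=\{M\chi_{\Omega_j}>\kappa\}$. We have $|\Omega_j'|\le C|\Omega_j|$.

An $(L-\mathbf1)$-box in $P$ has measure at least $2\kappa|P|$. If $P$ is of class $j$, at least half of each such box lies outside $\Omega_{j+1}$, so (D2) gives
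\[
\int_P|D_Lf|^2\le2\int_{P\setminus\Omega_{j+1}}|D_Lf|^2.
\]
Summing, we obtain the bound for $g$ and, for $j\ge0$,
\[
\|a_j\|_2^2\le2\int_{\Omega_j'\setminus\Omega_{j+1}}(Gf)^2\le C(2^j\lambda)^2|\Omega_j|.\qedhere
\]
\end{proof}

\section{The flag maximal function}

Let
\[
\mathbf Mf(x)=\sup_{I\in\Gamma}\frac1{m_I}\int_{R_I(1)}|f(xy)|\,dy.
\]
Replacing $R_I(1)$ by $R_I(\rho)$ changes $\mathbf Mf$ by a bounded factor. This operator is known to be bounded on $L^2(\Ge)$ (Christ \cite{christ}; see also Section 9.1 of \cite{nrsw}). We recall the reason, as our flags are more general than those of \cite{nrsw}.

For $d=1$ it is dominated by the Hardy-Littlewood maximal operator $M_0$ of $\Ge$. For $d>1$ let $\mathbf M'$ be the corresponding operator of the subgroup $\Ge^{(2)}$, acting along the cosets $x\Ge^{(2)}$. It is bounded on $L^2(\Ge)$ by induction. Let $B=\{|b|\le2C_02^{i_1}\}$ and $R'=R_I(3C_0)\cap\Ge^{(2)}$. Then
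\[
\int_B\int_{R'}|f(xbz)|\,dz\,db=\int_\Ge|f(xy)|\cdot|\{z\in R':yz^{-1}\in B\}|\,dy.
\]
If $y\in R_I(1)$, the last set contains all $z=w(y_1,0,\dots,0)^{-1}y$ with $w\in\Ge^{(2)}$, $|w|\le2^{i_1}$, so its measure is at least $2^{(Q-Q_1)i_1}$. The left side is at most $C2^{(Q-Q_1)i_1}m_IM_0\mathbf M'f(x)$. Hence $\mathbf Mf\le CM_0\mathbf M'f$.

\begin{corollary}\label{enlarge}
For every set $\Omega$ of finite measure there is a set $\Omega^*$ with $|\Omega^*|\le C|\Omega|$ and the following property. For any $I$, if $g$ vanishes outside a union of $I$-boxes contained in $\Omega$, then $T_Ig$ vanishes outside $\Omega^*$.
\end{corollary}

\begin{proof}
If $T_Ig(u)\ne0$, then $y(u,v)\in R_I(1)$ for some $v$ in an $I$-box $P\subset\Omega$. By \eqref{samebox} and \eqref{boxes}, $\Psi(P)\subset\Psi(u)R_I(C)$. So we may take $\Omega^*=\Psi^{-1}\{\mathbf M\chi_{\Psi(\Omega)}>c\}$ with $c$ small.
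\end{proof}

\section{Almost orthogonality}

For $I\in\Gamma$ let
\[
T_I^\psi g(u)=\int_\Ge\psi_I(y(u,v))g(v)\,dv,
\]
and write $A_I^\rho$ for this operator when $\psi$ is the indicator of $\{|x|\le\rho\}$. Our estimates will be in terms of
\[
\|g\|_I=\big\|E_I|g|\big\|_2=\Big(\sum_{I\text{-boxes }P}|P|^{-1}\|g\chi_P\|_1^2\Big)^{1/2}.
\]
We have $\|g\|_I\le\|g\|_2$, and $\|g\|_I$ is much smaller if the support of $g$ fills only a small part of each $I$-box. That gain is what produces the endpoint bound.

\begin{lemma}\label{local}
If $\psi$ is supported in $\{|x|\le\rho\}$, then
\[
\|T_I^\psi g\|_2\le C_\rho\|\psi\|_2\|g\|_I,\qquad\int|g'|\,A_I^\rho|g|\le C_\rho\|g'\|_I\|g\|_I.
\]
\end{lemma}

\begin{proof}
By Minkowski's inequality, $\|T_I^\psi(g\chi_P)\|_2\le m_I^{-1/2}\|\psi\|_2\|g\chi_P\|_1$. If $P$ is an $I$-box and $T_I^\psi(g\chi_P)(u)\ne0$, then $y(u,P)\subset R_I(\rho')$ by \eqref{samebox} and \eqref{boxes}, where $\rho'=C_0(\rho+C)$. Comparing measures, we see that for each $u$ this happens for at most $C_\rho$ boxes $P$. The first inequality follows.

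For $u,u'$ in one $I$-box we have, for the same reason, $A_I^\rho|g|(u)\le A_I^{\rho'}|g|(u')$. Thus $A_I^\rho|g|\le E_IA_I^{\rho'}|g|$, and the second inequality follows from the first, since $E_I$ is selfadjoint.
\end{proof}

\begin{lemma}\label{smooth}
Let $\psi$ be supported in $\{|x|\le2\}$, satisfy \eqref{cancel}, and have $C^1$ norm at most $1$. Let $I,L\in\Gamma$ and $g=D_Lg\in L^2(\Ge)$. There is a function $F\ge0$ such that
\[
|T_I^\psi g|\le CA_I^\rho F,\qquad\|F\|_I\le C2^{-\e_0|I-L|}\|g\|_I,
\]
where $\e_0=1/(4dN)$ and $\rho$ is a constant.
\end{lemma}

\begin{proof}
Let $r=|I-L|$ and $h=\lfloor r/(2dN)\rfloor$. If $h=0$, take $F=|g|$. Assume $h\ge1$.

\emph{Case 1: $i_k-l_k=r$ for some $k$.} Let $v,v'$ have the same first $k-1$ components, and let their other components share cubes of generation $l_k$. By Proposition~\ref{psi}, $z=y(v,v')$ lies in $\Ge^{(k)}$ and $|z|\le C2^{l_k}$. In particular $z\in R_I(C)$. Put $y=y(u,v)$, so that $y(u,v')=yz$. If $\psi_I(y)$ or $\psi_I(yz)$ is nonzero, then $y\in R_I(\rho)$ by \eqref{boxes}. The first $k-1$ components of $y$ and $yz$ agree, and \eqref{perturb} applies to the rest. Hence
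\[
|\psi_I(y(u,v))-\psi_I(y(u,v'))|\le C2^{-r}m_I^{-1}\chi_{R_I(\rho)}(y(u,v)).
\]
Since $E^k_{l_k}g=0$, we may subtract from the kernel $\psi_I(y(u,v))$ its average over these $v'$. Thus $F=2^{-r}|g|$ will do.

\emph{Case 2: $l_{k_0}-i_{k_0}=r$ for some $k_0$.} Let $k\ge k_0$ be the first index such that $k=d$ or $i_{k+1}-i_k\ge r/d$. Then
\[
l_k-i_k\ge l_{k_0}-i_{k_0}-(d-1)r/d=r/d\ge2Nh.
\]
So $j=i_k+Nh$ satisfies $j\le l_k-1$, and $j\le i_n-h$ for all $n>k$. By (D2), $g$ is constant in $v_k$ on cubes of generation $j$. Take $B$ from Lemma~\ref{boundary} with $i=i_k$, and put
\[
F(v)=\big(2^{-h}+\chi_B(v_k)\big)|g(v)|.
\]
We have $E_I(\chi_B|g|)=(e^k_{i_k}\chi_B)E_I|g|$. On a cube of generation $j$ in $\Ge_k$ the second factor is constant, and the square of the first has mean at most $C2^{-h}$. Therefore $\|F\|_I\le C2^{-h/2}\|g\|_I$, as required.

Now fix $u$ and all $v_n$ with $n\ne k$, and regard $y=y(u,v)$, $g$, and $F$ as functions of $s=v_k$. It remains to prove that
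\begin{equation}\label{fibre}
\Big|\int_{\Ge_k}\psi_I(y(s))g(s)\,ds\Big|\le\frac C{m_I}\int_{\Ge_k}\chi_{R_I(\rho)}(y(s))F(s)\,ds.
\end{equation}
We may assume that $w=y(s_0)\in R_I(2)$ for some $s_0$. By Proposition~\ref{psi}.a, $y(s)_n=w_n$ for $n<k$, and $s\to y(s)_k$ is a measure-preserving bijection of $\Ge_k$. The integrand on the left vanishes outside
\[
V=\{s:|y(s)_k|\le2\cdot2^{i_k}\}\ni s_0.
\]
If $V\subset B$, then \eqref{fibre} is obvious, so suppose that $V\not\subset B$. For $s,s'\in V$ we have $|y(s)^{-1}y(s')|_k\le4C_02^{i_k}$, and Lemma~\ref{boundary} shows that $V$ lies in a single cube of generation $j$. Consequently $g$ is constant on $V$, and for $s\in V$ Proposition~\ref{psi}.b gives $y(s)=wz$ with $|z|\le C2^j$. Applying \eqref{perturb} to the components $n>k$, we find that $y(s)\in R_I(\rho)$ and
\[
\big|\psi_I(y(s))-\psi_I(w_1,\dots,w_{k-1},y(s)_k,w_{k+1},\dots,w_d)\big|\le C2^{-h}m_I^{-1},\qquad s\in V.
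\]
The subtracted function of $s$ vanishes outside $V$ and has integral zero by \eqref{cancel}. So the left side of \eqref{fibre} is at most $C2^{-h}m_I^{-1}\int_V|g|$, and \eqref{fibre} follows.
\end{proof}

\begin{proposition}\label{key}
There is $\e>0$ such that, for every admissible family, all $I,J,L\in\Gamma$, and $g=D_Lg\in L^2(\Ge)$,
\[
\|D_JT_Ig\|_2\le C\omega(2^{-\e r})\|g\|_I,\qquad r=\max(|I-J|,|I-L|).
\]
\end{proposition}

\begin{proof}
Let first $\psi$ be as in Lemma~\ref{smooth}. That lemma and Lemma~\ref{local} give $\|T_I^\psi g\|_2\le C2^{-\e_0|I-L|}\|g\|_I$. Next apply Lemma~\ref{smooth} to $\overline{\psi(-x)}$ and a function $g'=D_Jg'$, obtaining $F'$. By the second part of Lemma~\ref{local},
\[
|\langle T_I^\psi g,g'\rangle|\le C\int|g|\,A_I^\rho F'\le C2^{-\e_0|I-J|}\|g\|_I\|g'\|_2.
\]
Together, these show that $\|D_JT_I^\psi g\|_2\le C2^{-\e_0r}\|g\|_I$.

Now let $\psi$ be the Euclidean convolution of $\phi^I$ with a standard mollifier supported in $\{\|x\|\le t\}$, $t\le1$. It is supported in $\{|x|\le2\}$ and satisfies \eqref{cancel}. By \eqref{regular}, $\|\psi\|_{C^1}\le Ct^{-N/2-1}$ and $\|\phi^I-\psi\|_2\le\omega(t)$. Using Lemma~\ref{local} for $\phi^I-\psi$, we get
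\[
\|D_JT_Ig\|_2\le C\big(\omega(t)+t^{-N/2-1}2^{-\e_0r}\big)\|g\|_I.
\]
Take $t=2^{-\e r}$ with $\e=\e_0/(N/2+2)$. The second term is then $t\le\omega(t)$.
\end{proof}

\section{Flag kernels}

In the three lemmas below the admissible family has only finitely many nonzero members. No constant depends on their number. For $U\in\Z^d$ let
\[
H_Uf=\sup_\Pi\Big|\sum_{I\in\Pi}T_ID_{I+U}f\Big|,
\]
so that $T_\natural f\le\sum_UH_Uf$ for $f\in L^2(\Ge)$. Let also
\[
\beta_U=\sum_{S\in\Z^d}\omega\big(2^{-\e\max(|S|,|U|)}\big),\qquad\gamma_U=\br{U}^{d/2}\beta_U.
\]
There are $O((1+r)^{2d-1})$ pairs with $\max(|S|,|U|)=r$, so by \eqref{dini}
\begin{equation}\label{summable}
\sum_U\br{U}\gamma_U\le C\sum_{r\ge0}(1+r)^{5d/2}\omega(2^{-\e r})<\infty.
\end{equation}

\begin{lemma}\label{synthesis}
For any $g_I\in L^2(\Ge)$,
\begin{equation}\label{cotlar}
\sup_\Pi\Big|\sum_{I\in\Pi}T_Ig_I\Big|\le2^d\sum_{S\in\Z^d}M\Big(\sum_ID_{I+S}T_Ig_I\Big).
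\end{equation}
If $g_I=D_{I+U}g_I$ for all $I$, the left side has $L^2$ norm at most $C\beta_U(\sum_I\|g_I\|_I^2)^{1/2}$. In particular, $\|H_Uf\|_2\le C\beta_U\|f\|_2$.
\end{lemma}

\begin{proof}
Let $f_S=\sum_ID_{I+S}T_Ig_I$. Then
\[
\sum_{I\in\Pi}T_Ig_I=\sum_S\sum_{J\in\Pi+S}D_Jf_S
\]
in $L^2$, and \eqref{doob} gives \eqref{cotlar}. Since $\|f_S\|_2^2=\sum_I\|D_{I+S}T_Ig_I\|_2^2$, the rest follows from Proposition~\ref{key}.
\end{proof}

Being sublinear and bounded on $L^2$, each $H_U$ is countably subadditive on series that converge in $L^2$. Put $b=N+Q$.

\begin{lemma}\label{onatoms}
If $a$ is carried by $\Omega$, then
\[
\|H_Ua\|_1\le C\gamma_U|\Omega|^{1/2}\|a\|_2,\qquad|\{H_Ua\ne0\}|\le C4^{b\br{U}}|\Omega|.
\]
\end{lemma}

\begin{proof}
Only those $I\in\Gamma$ matter for which $L=I+U\in\Gamma$. Let $Y_I$ be the union of the $L$-boxes contained in $\Omega$, and consider its density
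\[
\theta_I=E_I\chi_{Y_I}=E_IE_L\chi_{Y_I}=E_{I\vee L}\chi_{Y_I},
\]
where $I\vee L$ is the coordinatewise maximum. This function is constant both on $I$-boxes and on $L$-boxes. On $Y_I$ it is at least $2^{-N}m_L/m_{I\vee L}\ge2^{-b\br{U}}$. Thus
\[
D_La=\sum_{0\le n\le b\br{U}}g_{I,n},\qquad g_{I,n}=\chi_{Z_{I,n}}D_La,\qquad Z_{I,n}=\{2^{-n-1}<\theta_I\le2^{-n}\}.
\]
As $Z_{I,n}$ is a union of $L$-boxes, $g_{I,n}=D_Lg_{I,n}$ by (D1). As it is also a union of $I$-boxes, and $g_{I,n}$ vanishes outside $Y_I$, the Cauchy-Schwarz inequality gives
\[
(E_I|g_{I,n}|)^2\le\theta_IE_I(|g_{I,n}|^2)\le2^{-n}E_I(|g_{I,n}|^2).
\]
Let
\[
F_n=\sup_\Pi\Big|\sum_{I\in\Pi}T_Ig_{I,n}\Big|,\qquad\sigma_n^2=\sum_I\|g_{I,n}\|_2^2.
\]
Then $H_Ua\le\sum_nF_n$ and $\sum_n\sigma_n^2\le\|a\|_2^2$. By Lemma~\ref{synthesis},
\[
\|F_n\|_2\le C\beta_U2^{-n/2}\sigma_n.
\]
On the other hand, $Z_{I,n}\subset\{M\chi_\Omega>2^{-n-1}\}$ for all $I$. By Corollary~\ref{enlarge} and Proposition~\ref{paley},
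\[
|\{F_n\ne0\}|\le C2^n(1+n)^{d-1}|\Omega|.
\]
Summing over $n$ proves the second assertion. When the last two estimates are combined, the powers of $2$ cancel:
\[
\|H_Ua\|_1\le C\beta_U|\Omega|^{1/2}\sum_{0\le n\le b\br{U}}(1+n)^{(d-1)/2}\sigma_n\le C\beta_U\br{U}^{d/2}|\Omega|^{1/2}\|a\|_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lp}
For $1<p\le2$ we have $\|H_Uf\|_p\le C\gamma_U(p-1)^{-d}\|f\|_p$.
\end{lemma}

\begin{proof}
Let $H=\gamma_U^{-1}H_U$ and $f\in L^2\cap L^p$. Decompose $f$ by Lemma~\ref{atoms} at height $\lambda$. Then $(Hf-\lambda)_+\le\lambda^{-1}(Hg)^2+\sum_jHa_j$, and $\|Ha_j\|_1\le C2^j\lambda|\Omega_j|$ by Lemma~\ref{onatoms}. Hence
\[
\int(Hf-\lambda)_+\le\frac C\lambda\int_{\{Gf\le\lambda\}}(Gf)^2+C\int_{\{Gf>\lambda\}}Gf.
\]
For $p\le3/2$, integration against $p(p-1)\lambda^{p-2}d\lambda$ yields
\[
\|Hf\|_p^p\le Cp\Big(\frac{p-1}{2-p}+1\Big)\|Gf\|_p^p\le C\|Gf\|_p^p,
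\]
and Proposition~\ref{paley} applies. For $3/2\le p\le2$, linearize the supremum and use the Riesz-Thorin theorem.
\end{proof}

We are now ready for the main theorem.

\begin{theorem}\label{main}
Let $\{\phi^I\}_{I\in\Gamma}$ be an admissible family for a flag with $d$ steps on a homogeneous group $\Ge$. Then, for all $\lambda>0$ and $1<p<\infty$,
\begin{gather}
|\{T_\natural f>\lambda\}|\le C\int_\Ge\frac{|f|}{\lambda}\log^{d-1}\Big(e+\frac{|f|}{\lambda}\Big),\label{weak}\\
\|T_\natural f\|_p\le C\Big(\frac{p^2}{p-1}\Big)^d\|f\|_p,\label{strong}
\end{gather}
with $C$ independent of $f$, $\lambda$, and $p$. If $\int\Phi(|f|)<\infty$ or $f\in L^p(\Ge)$, the limit
\[
Tf=\lim_{\Pi\uparrow\Z^d}\sum_{I\in\Pi}T_If
\]
exists almost everywhere, and in the second case also in $L^p$. For $f\in L^2(\Ge)$ the series converges unconditionally in $L^2$.
\end{theorem}

\begin{proof}
By monotone convergence it suffices to prove \eqref{weak} and \eqref{strong} for the finite families $\{\phi^I:|I|\le n\}$. For these, $T_\natural$ is continuous on $L^1$ and on $L^p$, so we may assume that $f$ is bounded and has compact support.

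We begin with \eqref{weak}. Let $\lambda=1$ and $\Lambda=\int\Phi(|f|)$, and write $f=g+\sum_ja_j$ as in Lemma~\ref{atoms}. Proposition~\ref{paley} gives $|\Omega_j|\le C2^{-j}\Lambda$. Since $\Phi(s/t)\le t^{-1}\log^{d-1}(e/t)\Phi(s)$ for $t\le1$, it also gives
\[
\|g\|_2^2\le4\int_0^1t\,|\{Gf>t\}|\,dt\le C\Lambda.
\]
We have
\[
T_\natural f\le\sum_UH_Ug+\sum_U\sum_{j<4b\br{U}}H_Ua_j+\sum_U\sum_{j\ge4b\br{U}}H_Ua_j=\Sigma_1+\Sigma_2+\Sigma_3.
\]
By Lemma~\ref{synthesis} and \eqref{summable}, $\|\Sigma_1\|_2^2\le C\Lambda$. By Lemma~\ref{onatoms},
\[
\|H_Ua_j\|_1\le C\gamma_U2^j|\Omega_j|\le C\gamma_U\Lambda,
\]
so $\|\Sigma_2\|_1\le C\Lambda\sum_U\br{U}\gamma_U\le C\Lambda$. In $\Sigma_3$ there are $O((1+j)^d)$ values of $U$ for each $j$, and for these $4^{b\br{U}}\le2^{j/2}$. By the second part of Lemma~\ref{onatoms},
\[
|\{\Sigma_3\ne0\}|\le C\sum_{j\ge0}(1+j)^d2^{j/2}|\Omega_j|\le C\Lambda.
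\]
Chebyshev's inequality now yields \eqref{weak}.

For $p\le2$, \eqref{strong} follows by summing Lemma~\ref{lp} over $U$. Let $p>2$, with conjugate exponent $p'$. The adjoint of $\sum_ID_{I+S}T_I$ is $\sum_IT_I^*D_{I+S}$, which is dominated by the operator $H_S$ of the adjoint family. By Lemma~\ref{lp},
\[
\Big\|\sum_ID_{I+S}T_If\Big\|_p\le C\gamma_S(p'-1)^{-d}\|f\|_p\le C\gamma_Sp^d\|f\|_p.
\]
As $M$ has norm at most $2^d$ on $L^p$, we obtain \eqref{strong} from \eqref{cotlar} with $g_I=f$.

Finally, consider the whole family. Let $T_\natural^{(n)}$ correspond to any subfamily all of whose indices satisfy $|I|>n$. For $f\in L^2(\Ge)$, Lemma~\ref{synthesis} and dominated convergence give
\[
\|T_\natural^{(n)}f\|_2\le C\sum_U\beta_U\Big(\sum_{|I|>n}\|D_{I+U}f\|_2^2\Big)^{1/2}\longrightarrow0.
\]
This proves unconditional convergence in $L^2$. Taking the subfamily of all $|I|>n$, we see that the sums over two rectangles containing $[-n,n]^d$ differ by at most $2T_\natural^{(n)}f$. So the sums converge almost everywhere for $f\in L^2$. For the remaining $f$, approximate by truncations and use \eqref{weak} or \eqref{strong}. Convergence in $L^p$ follows by dominated convergence.
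\end{proof}

\begin{corollary}\label{flag}
Let $K$ be a flag kernel with $d$ steps, as in \cite{glowacki} or \cite{nrsw}. The operator $f\to f\star\widetilde K$ extends from $C_c^\infty(\Ge)$ to $L\log^{d-1}L$ and to $L^p(\Ge)$, $1<p<\infty$. The bounds \eqref{weak} and \eqref{strong} hold with $|f\star\widetilde K|$ in place of $T_\natural f$ and with $C$ depending on $K$.
\end{corollary}

\begin{proof}
By Proposition~\ref{expansion}, on $C_c^\infty(\Ge)$ the operator is a finite linear combination of operators $T$ of Theorem~\ref{main}, associated with flags of at most $d$ steps.
\end{proof}

\begin{corollary}
Suppose that $\Ge$ is the direct product of the homogeneous groups $\Ge_1,\dots,\Ge_d$. Then Theorem~\ref{main} remains true for families indexed by all of $\Z^d$.
\end{corollary}

\begin{proof}
Each ordering of the factors defines a flag, and the $d!$ corresponding cones cover $\Z^d$. Split the family accordingly.
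\end{proof}

\section{Sharpness}

We return to the original coordinates on the group.

\begin{proposition}\label{sharp}
For every $\Ge$ and every flag with $d$ steps there is an elementary kernel whose operator $T$ satisfies
\[
\|T\|_{L^p\to L^p}\ge c\Big(\frac{p^2}{p-1}\Big)^d,\qquad1<p<\infty.
\]
Moreover, if $\Phi_1$ is nondecreasing, $\Phi_1(0)=0$, and $|\{|Tf|>\lambda\}|\le\int\Phi_1(|f|/\lambda)$ for all $f\in C_c^\infty(\Ge)$ and $\lambda>0$, then $\Phi_1(t)\ge c\,t\log^{d-1}t$ for large $t$.
\end{proposition}

\begin{proof}
Let $\phi=\psi_1\otimes\dots\otimes\psi_d$, where $\psi_k$ is real, odd, smooth, supported in $\{1/2<|x_k|<1\}$, and equal to $1$ on a nonempty open set. Take $\phi^I=\phi$ for all $I\in\Gamma$. The $K_I$ have disjoint supports. Let $Z$ be a compact set of positive measure in the interior of $\{\phi=1\}$. By \eqref{perturb} there is $j<0$ such that $K_I(yz)=m_I^{-1}$ whenever $I\in\Gamma$, $i_1\ge0$, $y\in\delta_IZ$, and $|z|\le2^j$. Fix a smooth $f\ge0$ of integral $1$ supported in $\{|z|\le2^j\}$. Then
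\[
Tf=m_I^{-1}\quad\text{on }-\delta_IZ,\qquad I\in\Gamma,\ i_1\ge0,
\]
and these sets are disjoint, of measure $m_I|Z|$.

For $p\le2$, the indices with $0\le i_1\le\dots\le i_d\le(p-1)^{-1}$ give
\[
\|Tf\|_p^p\ge|Z|\sum m_I^{1-p}\ge c(p-1)^{-d}.
\]
Since $(p-1)^{p-1}$ is bounded below, $\|Tf\|_p\ge c(p-1)^{-d}$. The case $p>2$ follows from $T^*=(-1)^dT$.

Let $n$ be large. For each choice of $0\le i_1\le\dots\le i_{d-1}\le n/Q$, let $i_d$ be the largest integer with $m_I\le2^n$. Then $i_d\ge\lfloor n/Q\rfloor$, so $I\in\Gamma$, and $m_I>2^{n-Q_d}$. Therefore
\[
c2^nn^{d-1}\le|\{|Tf|>2^{-n-1}\}|\le|\operatorname{supp}f|\cdot\Phi_1(2^{n+1}\|f\|_\infty),
\]
which gives the second assertion.
\end{proof}

We do not claim that the power $5d/2$ in \eqref{dini} is optimal. The exponent $2$ in \eqref{regular}, however, cannot be lowered even on $\R^2$.

\begin{proposition}
Let $\Ge=\R^2$ with the usual dilations and $d=2$. Let $1\le q<2$, and let $\alpha>0$ and $1<p<2$ satisfy $1/p+1/q>3/2+\alpha$. If $\omega(t)=t^\alpha$ and the norms in \eqref{regular} are taken in $L^q$, then the operators $\sum_IT_I$ of finite families are not uniformly bounded on $L^p$.
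\end{proposition}

\begin{proof}
Choose a real $\psi\in C_c^\infty(0,1)$ with $\int\psi=0$ and $\tau=\int\psi(t)e^{2\pi it}dt\ne0$. For $I=(0,m)$, $0\le m<n$, let
\[
\phi^I(x)=c\,n^{1/q-\alpha}\psi(2nx_1-2m)\psi(x_2),
\]
and let the other $\phi^I$ be zero. For a small $c$ independent of $n$, this family satisfies the modified hypotheses. Let
\[
f(x)=\psi(2nx_1)F(x_2)\chi_{[0,R]}(x_2),\qquad F(s)=\sum_{m=0}^{n-1}e^{2\pi i2^{-m}s}.
\]
The $L^p$ mean of $F$ over a period is at most $n^{1/2}$. For $0\le x_2\le R-2^n$,
\[
T_{(0,m)}f(x)=\tfrac c2\,n^{1/q-\alpha-1}\eta(2nx_1+2m)F_m(x_2),
\]
where $\eta(s)=\int\psi(t)\psi(s+t)\,dt$ and $F_m(s)=\int\psi(t)F(s+2^mt)\,dt$. As $\eta$ is supported in $(-1,1)$, these $n$ functions have disjoint supports. Each $F_m$ has $\tau$ as a Fourier coefficient, so its $L^p$ mean is at least $|\tau|$. Letting $R\to\infty$, we see that the norm of $\sum_IT_I$ on $L^p$ is at least $c'n^{1/p+1/q-\alpha-3/2}$, which is unbounded in $n$.
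\end{proof}

\begin{thebibliography}{99}

\bibitem{bp}
O. Bakas and I. Parissis, Endpoint estimates for multiparameter multipliers of Marcinkiewicz type, arXiv:2607.21153.

\bibitem{cf}
S.-Y. A. Chang and R. Fefferman, A continuous version of duality of $H^1$ with BMO on the bidisc, {\em Ann. of Math.} 112 (1980), 179-201.

\bibitem{ccllo}
P. Chen, M. G. Cowling, M.-Y. Lee, J. Li, and A. Ottazzi, Flag Hardy space theory on Heisenberg groups and applications, arXiv:2102.07371.

\bibitem{christ}
M. Christ, The strong maximal function on a nilpotent group, {\em Trans. Amer. Math. Soc.} 331 (1992), 1-13.

\bibitem{cllp}
M. G. Cowling, M.-Y. Lee, J. Li, and J. Pipher, An endpoint estimate for product singular integral operators on stratified Lie groups, arXiv:2312.15920.

\bibitem{duoandi}
J. Duoandikoetxea and J. L. Rubio de Francia, Maximal and singular integral operators via Fourier transform estimates, {\em Invent. Math.} 84 (1986), 541-561.

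\bibitem{fava}
N. A. Fava, Weak type inequalities for product operators, {\em Studia Math.} 42 (1972), 271-288.

\bibitem{fefferman}
R. Fefferman, Calder\'on-Zygmund theory for product domains: $H^p$ spaces, {\em Proc. Nat. Acad. Sci. USA} 83 (1986), 840-843.

\bibitem{flm}
B. Foster, K. Li, and H. Martikainen, Flag multiresolutions: $T1$, paraproducts and commutators, arXiv:2609.38092.

\bibitem{glowacki}
P. G{\l}owacki, $L^p$-boundedness of flag kernels on homogeneous groups, arXiv:1006.2532; see also {\em J. Lie Theory} 23 (2013), 953-977.

\bibitem{hls}
Y. Han, G. Lu, and E. Sawyer, Flag Hardy spaces and Marcinkiewicz multipliers on the Heisenberg group, {\em Anal. PDE} 7 (2014), 1465-1534.

\bibitem{hs}
W. Hebisch and A. Sikora, A smooth subadditive homogeneous norm on a homogeneous group, {\em Studia Math.} 96 (1990), 231-236.

\bibitem{jsw}
R. L. Jones, A. Seeger, and J. Wright, Strong variational and jump inequalities in harmonic analysis, {\em Trans. Amer. Math. Soc.} 360 (2008), 6711-6742.

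\bibitem{llwww}
J. Li, C.-W. Liang, B. D. Wick, L. Wu, and Q. Wu, Haar bases for multi-parameter twisted structures, arXiv:2604.13412.

\bibitem{mrs}
D. M\"uller, F. Ricci, and E. M. Stein, Marcinkiewicz multipliers and multi-parameter structure on Heisenberg (-type) groups, I, {\em Invent. Math.} 119 (1995), 199-233.

\bibitem{nrs}
A. Nagel, F. Ricci, and E. M. Stein, Singular integrals with flag kernels and analysis on quadratic CR manifolds, {\em J. Funct. Anal.} 181 (2001), 29-118.

\bibitem{nrsw}
A. Nagel, F. Ricci, E. M. Stein, and S. Wainger, Singular integrals with flag kernels on homogeneous groups, I, {\em Rev. Mat. Iberoam.} 28 (2012), 631-722.

\bibitem{strichartz}
R. S. Strichartz, Self-similarity on nilpotent Lie groups, {\em Contemp. Math.} 140 (1992), 123-157.

\bibitem{wu}
X. Wu, Weighted norm inequalities for flag singular integrals on homogeneous groups, {\em Taiwanese J. Math.} 18 (2014), 357-369.

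\end{thebibliography}
\end{document}
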